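\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Multicolor Sunflowers by Direct Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that no sunflower can be formed by picking one set from each of $k$ given families of subsets of $[n]$. Mubayi and Wang determined the largest possible sum of the sizes of the families, and showed that for $k=3$ the largest possible product is $(1/8+o(1))2^{3n}$. We prove both theorems in a few lines each, using no earlier results. For the product, a single application of inclusion--exclusion gives the sharp constant with an explicit error term: for every $n\ge1$, the maximum lies between
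$$\frac18\,2^{3n}\qquad\hbox{and}\qquad \frac18\left(1+24\left(\frac34\right)^n\right)^3 2^{3n}.$$
\end{abstract}

\section{Introduction}
Let $[n]=\{1,\ldots,n\}$. We denote the power set of $[n]$ by $2^{[n]}$ and the family of its $s$-element subsets by $\binom{[n]}{s}$. Sets $A_1,\ldots,A_k$ form a \emph{sunflower} with \emph{core} $C$ if $A_i\cap A_j=C$ whenever $i\ne j$ and each of the $k$ \emph{petals} $A_i\setminus C$ is nonempty. Erd\H{o}s and Rado~\cite{ER60} showed in 1960 that every sufficiently large family of $s$-element sets contains a sunflower with $k$ petals. In 1978, Erd\H{o}s and Szemer\'edi~\cite{ES78} proved that a subfamily of $2^{[n]}$ without a three-petal sunflower has at most $2^{n-\Omega(\sqrt n)}$ members, and they conjectured an exponential saving over $2^n$. The conjecture was settled for three petals by the polynomial method (see Naslund and Sawin~\cite{NS17}), and a proof for any fixed number of petals appears in a recent preprint of Buci\'c, He and Lee~\cite{BHL26}.

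Many extremal problems have a version for several families, in which the forbidden configuration takes one member from each family and one maximizes the sum or the product of the sizes. For cross-intersecting families, sums were studied by Hilton~\cite{H77} and products by Pyber~\cite{P86}. Keevash, Saks, Sudakov and Verstra\"ete~\cite{KSSV} treated Tur\'an problems in this way. The version for sunflowers was introduced by Mubayi and Wang~\cite{MW15,MW18}, and it is the subject of this note.

\begin{definition}
Families ${\cal A}_1,\ldots,{\cal A}_k\subset 2^{[n]}$ are \emph{sunflower-free} if there is no sunflower $A_1,\ldots,A_k$ with $A_i\in{\cal A}_i$ for every $i\in[k]$.
\end{definition}

Taking maxima over all sunflower-free ${\cal A}_1,\ldots,{\cal A}_k\subset2^{[n]}$, put
$$S(n,k)=\max\sum_{i=1}^k|{\cal A}_i|\qquad\hbox{and}\qquad P(n,k)=\max\prod_{i=1}^k|{\cal A}_i|.$$

\section{Main Results}
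We give short proofs of the two theorems of Mubayi and Wang. The first concerns sums.

\begin{theorem}[Mubayi, Wang~\cite{MW15,MW18}]\label{sum}
If $n\ge k\ge3$, then
$$S(n,k)=(k-1)2^n+1+\sum_{s=n-k+2}^n\binom ns.$$
\end{theorem}

For products, the 2015 preprint~\cite{MW15} places $P(n,3)/2^{3n}$ between $1/8+o(1)$ and $0.13075+o(1)$, and the journal version~\cite{MW18} shows that $1/8$ is the correct constant. The following explicit form contains both results.

\begin{theorem}\label{product}
For every $n\ge1$,
$$\frac18\,2^{3n}\le P(n,3)\le\frac18\left(1+24\left(\frac34\right)^n\right)^3 2^{3n}.$$
In particular, $P(n,3)=(1/8+o(1))2^{3n}$.
\end{theorem}

The upper bound on the product in~\cite{MW15} uses the Erd\H{o}s--Szemer\'edi theorem, a classification of small bipartite graphs, the expectation of a subgraph statistic, and the solution of a nonlinear program in six variables. We did not have the full text of~\cite{MW18} at hand and describe its proof from memory. It bounds the sum of three dense sunflower-free families by $(3/2+o(1))2^n$, through a reduction to families that are pairwise nested or disjoint followed by a case analysis, and then applies the AM--GM inequality. Here we bound the sum of just \emph{two} of the families. This takes one count (Lemma~\ref{pair}), which applies to the families as they are given and needs no reduction or classification.

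Several ingredients are due to Mubayi and Wang. Both constructions come from~\cite{MW15}, as do the layer-by-layer averaging for sums and the use of four-part partitions for products, including the fact that two of the resulting sets determine the partition. The last step for products, in which either one family is small or AM--GM applies, follows~\cite{MW18} as we recall it. Our proof of Theorem~\ref{sum} is a shortening of theirs that removes the auxiliary graph and K\"onig's theorem.

We prove Theorem~\ref{sum} in Section~\ref{sums} and Theorem~\ref{product} in Section~\ref{products}. The two proofs are independent.

\subsection{Sums}\label{sums}
We begin with a single layer of $2^{[n]}$.

\begin{lemma}\label{layer}
If $1\le s\le n-k+1$ and ${\cal A}_1,\ldots,{\cal A}_k\subset\binom{[n]}s$ are sunflower-free, then
$$\sum_{i=1}^k|{\cal A}_i|\le(k-1)\binom ns.$$
\end{lemma}

\begin{proof}
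List the elements of $[n]$ in a uniformly random order $x_1,\ldots,x_n$, and let $A_i=\{x_1,\ldots,x_{s-1},x_{s-1+i}\}$ for $i\in[k]$. These sets form a sunflower, so at most $k-1$ of the events $A_i\in{\cal A}_i$ occur. Each $A_i$ is uniformly distributed on $\binom{[n]}s$, so taking expectations gives $\sum_i|{\cal A}_i|/\binom ns\le k-1$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{sum}.}
Let $\cal E$ consist of the empty set and all subsets of $[n]$ of size at least $n-k+2$. We must show that $S(n,k)=(k-1)2^n+|{\cal E}|$. For the upper bound, apply Lemma~\ref{layer} to each layer with $1\le s\le n-k+1$. The remaining layers make up $\cal E$ and contribute at most $k|{\cal E}|$. The total is at most
$$(k-1)(2^n-|{\cal E}|)+k|{\cal E}|=(k-1)2^n+|{\cal E}|.$$

For the lower bound, note that a member of a sunflower with $k$ petals is nonempty and misses the other $k-1$ petals, so it is not in $\cal E$. Hence $\cal E$ together with $k-1$ copies of $2^{[n]}$ is sunflower-free.
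\qed

\subsection{Products}\label{products}
The next lemma says that if one of three sunflower-free families is dense, then the sizes of the other two add up to little more than $2^n$.

\begin{lemma}\label{pair}
Let ${\cal A}_1,{\cal A}_2,{\cal A}_3\subset2^{[n]}$ be sunflower-free, and write $a_i=|{\cal A}_i|$. Then
$$(a_1+a_2-2^n)\,a_3\le3^{n+1}.$$
\end{lemma}

\begin{proof}
Consider all ordered partitions $[n]=C\cup X_1\cup X_2\cup X_3$, with empty parts allowed, and put $A_i=C\cup X_i$. For $i\ne j$, the four parts are exactly the four regions of the Venn diagram of $A_i$ and $A_j$. So every ordered pair of subsets of $[n]$ occurs as $(A_i,A_j)$ for exactly one partition.

Thus $2^na_3$ partitions have $A_3\in{\cal A}_3$. Of these, $a_1a_3$ have $A_1\in{\cal A}_1$ and $a_2a_3$ have $A_2\in{\cal A}_2$. By inclusion--exclusion, at least $(a_1+a_2-2^n)a_3$ partitions satisfy all three conditions. In each such partition some $X_i$ is empty, since otherwise $A_1,A_2,A_3$ would be a forbidden sunflower with core $C$. But at most $3\cdot3^n$ partitions have an empty $X_i$.
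\end{proof}

\noindent{\bf Proof of Theorem~\ref{product}.}
Take three sunflower-free families with sizes $a_1\ge a_2\ge a_3$. If $a_3\le2^n/8$, then $a_1a_2a_3\le2^{3n}/8$. Otherwise Lemma~\ref{pair} gives $a_1+a_2\le2^n+24(3/2)^n$. Since $\sqrt{a_1a_2}$ and $a_3$ are both at most $(a_1+a_2)/2$,
$$a_1a_2a_3\le\left(\frac{a_1+a_2}2\right)^3\le\frac18\left(1+24\left(\frac34\right)^n\right)^3 2^{3n}.$$

For the lower bound, let ${\cal A}_1={\cal A}_2=\{A\subset[n]:1\in A\}$ and ${\cal A}_3=\{A\subset[n]:1\notin A\}$. Each family has size $2^{n-1}$. They are sunflower-free because an element lying in two members of a sunflower lies in all of them.
\qed

\section{Concluding remarks}

$\bullet$ Lemma~\ref{pair} is a counting form of the classical pigeonhole argument showing that subsets $X,Y$ of a finite abelian group $G$ satisfy $X+Y=G$ once $|X|+|Y|>|G|$. Here $G$ is $2^{[n]}$ under symmetric difference, and the triples arising from our partitions are precisely the solutions of $A_1\mathbin{\triangle}A_2\mathbin{\triangle}A_3=[n]$. For fixed $A_3$ and $C$, the petals $X_1$ and $X_2$ are complementary in $[n]\setminus A_3$. So one may also view the count as the familiar pairing of sets with their complements that bounds cross-intersecting families.

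\medskip
$\bullet$ The intermediate bounds on sums mentioned above also follow from these arguments. If three sunflower-free families each have size at least $\epsilon2^n$, then adding the three symmetric forms of Lemma~\ref{pair} gives
$$|{\cal A}_1|+|{\cal A}_2|+|{\cal A}_3|\le\frac32\,2^n+\frac9{2\epsilon}\left(\frac32\right)^n.$$
Also, the proof of Lemma~\ref{layer} works with a randomly permuted copy of any fixed $k$-petal sunflower of $s$-subsets of $[n]$. It therefore suffices to forbid one core size for which such a sunflower exists, which is the form of the lemma proved in~\cite{MW15}.

\medskip
$\bullet$ Mubayi and Wang expect the constant $1/8$ to persist for more families.

\begin{conjecture}[Mubayi, Wang~\cite{MW15}]
If $k\ge3$ is fixed, then $P(n,k)=(1/8+o(1))2^{kn}$.
\end{conjecture}

Our argument does not settle this for $k\ge4$. It relies on a random sunflower (with empty petals allowed) whose members are uniform on $2^{[n]}$ and pairwise independent. In such a sunflower a given point lies in the core with probability $1/4$ and in each petal with probability $1/4$, which is possible only for $k\le3$.

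\end{document}
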